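\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tube}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}

\newtheorem*{conjecture}{Conjecture}
\newtheorem*{untheorem}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}
\title{Asymptotic laws for knot types in lattice tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study self-avoiding polygons of a fixed knot type in a rectangular tube of the cubic lattice. The knot entropy conjecture predicts that their exponential growth rate does not depend on the knot type, and that each prime summand contributes one factor of the length $n$.

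We prove the conjecture for every knot type in every tube, with exact asymptotics, and show that the prime summands of a typical polygon lie in separate pieces of bounded size. It was previously known only in the $2\times1$ tube, and there only up to constant factors. The proof goes through a pattern theorem for polygons of fixed knot type, which rests on a finiteness theorem for the ways of closing a long tangle to an unknot. The unconfined conjecture remains open.
\end{abstract}
\maketitle

\section{Introduction}

Random knots can be sampled as lattice polygons, as polygons in space, or as diagrams. In many of these models a large knot is known to be nontrivial with overwhelming probability. Sumners and Whittington~\cite{SW} and Pippenger~\cite{Pip} proved this for lattice polygons, Soteros~\cite{Sot} for polygons in a tube, and Chapman~\cite{Chap} for diagrams. The usual tool is a \emph{pattern theorem}, which forces any given local configuration to appear. Such a theorem says little about an individual knot type, since every individual type is exponentially rare.

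For individual types there is a precise prediction, the \emph{knot entropy conjecture} of Orlandini, Tesi, Janse van Rensburg and Whittington~\cite{OTJW}. It says that a large knot of type $K$ should be counted as if it were an unknot with the prime summands of $K$ tied into it at independent places. Chapman's data for diagrams support this, as do simulations of very long polygons~\cite{CDSSU}. The difficulty is that knot type is a global condition. It is not clear that a knot can be untied by a few local changes, or even that a large unknot can be cut into two smaller ones.

The closest result is due to Beaton, Ishihara, Atapour, Eng, Vazquez, Shimokawa and Soteros~\cite{BIAEVSS}, who proved the conjecture up to constant factors in the narrowest tube that admits knots. They use two special features of that tube: its prime knots are two-bridge, and its transfer matrices are small enough to compute. In this paper we prove the conjecture for knots in tubes of arbitrary cross-section.

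After the definitions, we state the asymptotic laws and the pattern theorem behind them. We next prove the topological input, a finiteness theorem for long tangles which are crossed from end to end by just two strands. We then apply it to polygons, using a Seifert surface to reduce to the case of two strands. The asymptotics follow by a renewal argument. We end with the questions that our method leaves open.

\section{Definitions}

\subsection{Knots and tangles}

Knot types are oriented, and mirror images are distinguished. We write $0_1$ for the unknot and $f_K$ for the number of prime summands of $K$.

A \emph{tangle} is a compact $3$-manifold with a properly embedded $1$-manifold, whose components are its \emph{strands}. A tangle in a ball is \emph{trivial} if it is obtained by pushing disjoint arcs of the boundary sphere (possibly none) inward. Juxtaposition of tangles denotes gluing. The points where a surface meets the strands are its \emph{punctures}. A simple closed curve in a punctured surface is \emph{trivial} if it bounds a disk with no punctures, and \emph{peripheral} if it bounds a disk with one. Compressing disks always miss the strands and have nontrivial boundary.

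\subsection{Polygons, strips, and blocks}

Fix integers $d_1\ge2$ and $d_2\ge1$. The \emph{tube} $\Tube$ is the subgraph of $\Z^3$ on
\[
\Z\times\{0,\dots,d_1\}\times\{0,\dots,d_2\}.
\]
Its cross-section has $w=(d_1+1)(d_2+1)$ \emph{sites}. Smaller tubes contain only unknots. A \emph{polygon} is an embedded cycle in $\Tube$, taken up to translation along the tube. Let $p_n(K)$ be the number of oriented $n$-edge polygons of type $K$; it vanishes for odd $n$. The corresponding unoriented count is $p_n(K)/2$ if $K$ is invertible and $p_n(K)$ otherwise. Put
\[
\mu=\limsup_{n\to\infty}p_n(0_1)^{1/n}.
\]

A \emph{section} is a plane perpendicular to the tube at a half-integer coordinate. A \emph{slice} is a nonempty set of edges and half-edges between two consecutive sections, in which every vertex has degree $0$ or $2$. There are finitely many slices. A \emph{word} $u$ is a sequence of slices whose half-edges match. Its \emph{span} is the number of slices, and its \emph{length} $|u|$ is the number of occupied vertices. A section which meets a word in exactly two points is a \emph{$2$-section}.

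\begin{definition}
A \emph{strip} is a word without closed loops which meets each of its sections, including the two at its ends, in a positive even number of points. Adding a point at infinity to each perpendicular plane makes it a tangle in $S^2\times[0,1]$. A strand joining the two ends is a \emph{through strand}.

A \emph{block} is a strip consisting of two through strands and nothing else. Its knot type is obtained by closing each end with a trivial tangle.
\end{definition}

Concatenation of blocks is connected sum. Cutting a polygon at all of its $2$-sections divides it into \emph{irreducible pieces}, and all but the first and last of these are blocks.

\subsection{Stacks}

We will need to compress the sections of a strip, so we allow them to be disconnected.

\begin{definition}
A \emph{stack} of height $h$ is a tangle $(N,\ell)$, possibly disconnected, obtained by gluing \emph{layers} $N_1,\dots,N_h$ in order, where $\partial N_j=G_{j-1}\sqcup G_j$ and each $G_j$ is a union of spheres, all of them punctured. Its \emph{width} is $\max_j|G_j\cap\ell|$. Its through strands are those joining $G_0$ to $G_h$, and likewise for each layer. The stack is \emph{thin} if $N$ and each of its layers have exactly two through strands.
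\end{definition}

Consecutive layers of a thin stack again form a thin stack. A strand of a thin stack other than the two through strands cannot cross a layer, so it stays in the first or last layer. The through strands may still double back and meet each $G_j$ many times.

\section{Asymptotic structure theorems for polygons}

\subsection{The knot entropy conjecture}

The conjecture was made for $\Z^3$ in~\cite{OTJW} and for tubes in~\cite{BES}; see also \cite[Conjectures 1 and 2]{BIAEVSS}. For knots in tubes it reads as follows.

\begin{conjecture}[Knot entropy]
If the knot type $K$ occurs in $\Tube$, then $p_n(K)\sim c_K\,n^{f_K}\mu^n$ along even $n$, for some $c_K>0$.
\end{conjecture}

\begin{untheorem}[Beaton \textit{et al.}~\cite{BIAEVSS}]
If $(d_1,d_2)=(2,1)$ and $K$ occurs in $\Tube$, then $p_n(K)/(n^{f_K}p_n(0_1))$ lies between two positive constants for large even $n$.
\end{untheorem}

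They prove this for nonsplit links as well. They leave open the exponent for the unknot in that tube, and in all larger tubes even the equality of the growth rates. Our main result is the following.

\begin{theorem}\label{thm:main}
For every tube $\Tube$ there are constants $c_0>0$ and $\lambda_J>0$, one for each prime knot $J$ occurring in $\Tube$, with this property. If $K$ occurs in $\Tube$ and has $m_J$ prime summands of type $J$, then along even $n$,
\[
p_n(K)=c_0\,\mu^n\prod_J\frac{(\lambda_Jn)^{m_J}}{m_J!}\,\bigl(1+O(1/n)\bigr).
\]
\end{theorem}

So the conjecture holds, and the amplitudes factor in the way observed numerically for unconfined polygons in~\cite{BOS}. In particular the ratio of the probabilities of two prime knots converges. The picture behind the conjecture is also correct:

\begin{theorem}\label{thm:local}
Let $K$ occur in $\Tube$, and choose uniformly a polygon of type $K$ and large even length $n$. With probability $1-O(1/n)$, its prime summands lie in $f_K$ different irreducible blocks. The probability that some knotted irreducible piece has length greater than $t$ is at most $C\theta^t$, where $C$ and $\theta<1$ do not depend on $n$ or $t$.
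\end{theorem}

\subsection{The Pattern Theorem}

Both results follow from a pattern theorem in which the comparison is with the unknots, rather than with all polygons.

\begin{theorem}[Pattern Theorem]\label{thm:pattern}
For every unknotted block $Q$ there are $\delta>0$ and $0<\nu<\mu$ such that only $O(\nu^n)$ polygons of length $n$ have genus at most $\delta n$ and contain at most $\delta n$ copies of $Q$.
\end{theorem}

As in Kesten's argument~\cite{Kes}, we would like to insert $Q$ at many places. To do so we must cut an unknot and close both halves, at bounded cost, without knotting them. The next theorem makes this possible.

\begin{theorem}\label{thm:finite}
Let $W$ be a thin stack of height $48w$ and width at most $w$, whose layers are copies of $S^2\times[0,1]$. Let $A_i,B_i$ be infinite sequences of tangles in balls such that every $A_iWB_i$ is the unknot. Then, after passing to a subsequence, $A_iWB_j$ is the unknot for all $i$ and $j$.
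\end{theorem}

Thinness is needed. If $W$ consists of four parallel strands, then $A_i$ may end with a complicated braid which only $B_i$ cancels.

\begin{corollary}\label{cor:finite}
For such a $W$ there is a finite set $\mathcal B$ of trivial tangles with this property. If $AWB$ is the unknot, where $A$ is any tangle in a ball and $B$ is trivial, then $AWB'$ is the unknot for some $B'\in\mathcal B$.
\end{corollary}

\begin{proof}
Otherwise we could choose unknots $A_iWB_i$ inductively, with $B_i$ trivial, so that $A_iWB_j$ is never the unknot for $j<i$.
\end{proof}

\section{Closures of thin stacks}

We prove Theorem~\ref{thm:finite} by finding one curve which bounds a disk in infinitely many of the closures, compressing along it, and repeating. This scheme follows the short meridian theorem of Matou\v sek, Sedgwick, Tancer and Wagner~\cite{MSTW}, which builds on the average length estimate of Jaco, Rubinstein and Sedgwick~\cite{JRS}. In that theorem a short curve is found only after changing the embedding. The additional point here is that in a thin stack the change can be made at one end without disturbing the other.

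\subsection{Essential surfaces}

In this subsection and the next, $E\subset S^3$ is a compact irreducible $3$-manifold with connected boundary. The surface $F\subset\partial E$ is nonempty and incompressible, its components have negative Euler characteristic, and its complement in $\partial E$ is a nonempty union of annuli.

Let $P\subset E$ be a connected, orientable, properly embedded surface, not a disk, with nonempty boundary in the interior of $F$. We call $P$ \emph{essential} if it is $\pi_1$-injective and each lift of $P$ to the universal cover meets each lift of a component of $F$ in at most one line. If $P$ is incompressible and has no boundary compression along $F$, then it is essential. This follows from the loop theorem applied to the double of $E$ along $F$.

When a surface is cut along arcs and circles, the \emph{index} of a region $R$ whose boundary contains $s$ copies of cutting arcs is $\chi(R)-s/2$. The indices add up to the Euler characteristic. A \emph{rectangle} is a disk region with $s=2$.

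\begin{lemma}\label{lem:arcs}
\begin{enumerate}
\item Let $P$ be an essential surface transverse to an essential annulus $a$, with $\partial P$ and $\partial a$ in minimal position. A lift of $P$ and a lift of $a$ share at most one compact arc. Every arc of $P\cap a$ joins the two ends of $a$ and is essential in $P$.
\item Suppose a compact surface $P$ without disk or sphere components is cut along $m$ disjoint essential arcs, none of which has rectangles on both sides. Then $m\le6|\chi(P)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lifts of curves in minimal position cross at most once. So a lift of $P$ meets each boundary line of a lift of $a$ at most once. These two lines lie in different lifts of components of $F$, and (1) follows. For (2), every region other than a rectangle has index at most $-s/6$.
\end{proof}

\subsection{Short boundaries}

We use the characteristic pair theorem together with hyperbolization, and Hatcher's theorem on slopes.

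\begin{untheorem}[Jaco--Shalen, Johannson, Thurston; \cite{JS,Joh,Mor}]
There is a finite family $\cA$ of disjoint essential annuli and incompressible tori in $E$ such that each complementary piece $M$ with $F_M=M\cap F\neq\emptyset$ is of one of these kinds:
\begin{enumerate}
\item an $I$-bundle with horizontal boundary $F_M$;
\item a Seifert fibered space in which $F_M$ is a union of fibered annuli;
\item a finite-volume hyperbolic manifold with totally geodesic boundary $F_M$, truncated at its cusps.
\end{enumerate}
\end{untheorem}

\begin{untheorem}[Hatcher~\cite{Hat}]
In a compact orientable irreducible $3$-manifold whose boundary is one torus, the incompressible, boundary-incompressible surfaces have only finitely many boundary slopes.
\end{untheorem}

Fix such an $\cA$ with as few members as possible. Then no annulus of $\cA$ has $I$-bundles on both sides. Also fix a Riemannian metric on $F$. A homeomorphism of $E$ is \emph{elementary} if it is a power of the twist about an annulus of $\cA$, or is supported in an $I$-bundle piece and fixes its vertical boundary.

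The next proposition is a relative form of the estimate behind \cite{MSTW}. We prove it because we need to know the homeomorphism. Its hyperbolic part uses area arguments in the manner of Lackenby~\cite{Lac} and Agol~\cite{Agol}.

\begin{proposition}\label{prop:short}
There is a constant $C$ such that for every essential planar surface $P$ with $b$ boundary curves, some product $\phi$ of elementary homeomorphisms with disjoint supports makes $\phi(\partial P)$ isotopic in $F$ to a curve system of length at most $Cb$.
\end{proposition}

\begin{proof}
Put $\partial P$ and $\partial\cA$ in minimal position, and remove trivial circles of $P\cap\cA$ by an isotopy. Let $P_0$ be a component of $P\cap M$. The components of $P_0\cap F_M$, and their lifts, will be called \emph{sides}. Since $P$ is essential and the boundaries are in minimal position,
\begin{equation}\label{eq:sides}
\text{distinct sides of a lift of $P_0$ lie in distinct components of the preimage of $F_M$.}
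\end{equation}

\emph{Step 1: there are at most $6b$ arcs in $P\cap\cA$.} By Lemma~\ref{lem:arcs} and the choice of $\cA$, it suffices to show that a piece containing a rectangle is an $I$-bundle. In a hyperbolic piece a rectangle would give two disjoint boundary planes with two common ideal points, which is impossible. In a Seifert piece the boundary of a rectangle crosses the fibered annuli in cyclic order, so it is essential in a boundary torus. The piece is then a solid torus with the rectangle as a meridian disk. It is therefore an $I$-bundle over an annulus or a M\"obius band.

\emph{Step 2: each piece.} Let $\Gamma_M$ be $P\cap\partial M$ without the circles that lie in $\cA$. We claim that an isotopy of $\partial M$ preserving $F_M$, preceded for an $I$-bundle by an elementary homeomorphism, gives $\Gamma_M$ length $O(b)$.

Suppose $M$ is an $I$-bundle. The preimage of $F_M$ in its universal cover has two components, so by \eqref{eq:sides} a lift of $P_0$ has at most two sides. Hence each $P_0$ meeting $F_M$ is a rectangle or an annulus. An annulus with only one end in $F_M$ contributes a curve parallel to $\partial F_M$. The rectangles and the other annuli are essential in the bundle, so an isotopy preserving $F_M$ makes them vertical \cite[\S5]{Joh}. They then lie over $O(b)$ disjoint arcs and curves in the base. Up to parallel copies, proper isotopy, and homeomorphisms fixing the boundary, the base has only finitely many such systems. This proves the claim for $M$.

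Suppose $M$ is Seifert fibered. If $\Gamma_M\subset F_M$, it consists of at most $b$ fibers, so assume otherwise. Tori separate $S^3$ and $\partial E$ is connected. So just one boundary torus $T$ of $M$ meets $\partial E$, and $T$ is the whole boundary of a union $Z$ of pieces. The surface $P\cap Z$ is incompressible, and its boundary consists of $O(b)$ parallel curves crossing the annuli of $T$ in cyclic order. No component is a boundary-parallel annulus, since the two boundary lines of its lift would cross the same lift of an annulus of $F_M$. So $P\cap Z$ is boundary-incompressible. Hatcher's theorem leaves finitely many slopes, and the claim follows.

Suppose $M$ is hyperbolic. Take the cusp neighborhoods so small that each horoball meets only the boundary planes through its center, and that a simple geodesic of the boundary which enters a cusp runs straight out of it. Curves of $\Gamma_M$ parallel to $\partial F_M$ contribute $O(b)$. Straighten the other sides to geodesics, and then straighten the arcs in the cusp annuli to Euclidean segments. After a small perturbation to separate parallel copies, this is an isotopy. A component $P_0$ of index zero is an annulus. It has parabolic core by \eqref{eq:sides}, since two boundary planes cannot share an axis, so it is already accounted for. The indices of all components are nonpositive and sum to $2-b$. It therefore suffices to bound the contribution of each remaining $P_0$ by a constant times the absolute value of its index.

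Delete from $P_0$ its arcs in $\cA$, creating \emph{spikes}, and its parabolic boundary circles. Divide the result into ideal triangles, spinning about the remaining closed sides. Distinct ideal vertices in the universal cover have distinct images at infinity. Indeed, two spikes with the same image would by \eqref{eq:sides} lie between the same two sides, making $P_0$ a rectangle. In particular no nontrivial element of $\pi_1P_0$ fixes the image of a spike. The other cases follow from $\pi_1$-injectivity and discreteness. Straightening the triangles thus gives a pleated surface~\cite{CEG}. This is a hyperbolic structure on $P_0$ with geodesic sides and area $\alpha=-2\pi\operatorname{index}(P_0)$, with a $1$-Lipschitz map to the untruncated manifold that takes the sides isometrically to their straightened positions.

There is $r>0$, depending only on $M$, such that a point of a boundary plane outside the horoballs is farther than $2r$ from all other boundary planes. Consider the points of the sides that map outside the cusps. By \eqref{eq:sides}, the perpendiculars of length $r$ in $P_0$ from these points are disjoint. So the truncated sides have total length at most $\alpha/r$.

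At a spike, normalize the Busemann function of $P_0$ to agree, far out in the spike, with depth in the corresponding horoball. Since the map is $1$-Lipschitz, the region where this function is positive maps into the horoball. That region therefore meets only the two sides adjacent to the spike, and the regions of different spikes are disjoint. The area of such a region equals the length of its horocyclic boundary. This is at least the length of the corresponding Euclidean segment, as one sees by comparing them far out in the cusp and rescaling. So these segments have total length at most $\alpha$. The claim is proved.

\emph{Step 3: gluing.} Insert a collar $a\times[0,1]$ at each annulus $a\in\cA$, in which $P$ is a product. The isotopies of Step 2 extend to an isotopy of $F$. Afterward, $\partial P$ crosses $\partial a\times[0,1]$ along the tracks of the endpoints of the arcs of $P\cap a$, under an isotopy of $a$ between their positions in the two adjacent pieces.

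Let the endpoints of an arc $s$ travel $t_0(s)$ and $t_1(s)$ turns around the two ends of $a$. The difference $t_1(s)-t_0(s)$ is the change in the winding of $s$, so it is bounded by a constant times the sum of the lengths of $s$ in its two positions. The numbers $t_0(s)$ for different arcs differ by less than one. A twist about $a$ changes every $t_0(s)$ and $t_1(s)$ by one, in the same direction. After a suitable power of this twist we have $|t_0(s)|\le2$ for all $s$. By Steps 1 and 2, the straightened tracks then have total length $O(b)$.
\end{proof}

\subsection{Annuli which cross a stack}

Call a thin stack $(N,\ell)$ \emph{reduced} if $ANB$ is the unknot in $S^3$ for some tangles $A$ and $B$ attached along $G_0$ and $G_h$, and no layer contains a compressing disk for its boundary. Then each component of each $G_j\setminus\ell$ is $\pi_1$-injective in $N\setminus\ell$. Consecutive layers again form a reduced stack.

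Let $E$ be the exterior of the strands in a component of $N$, and let $F$ come from those boundary spheres which have at least four punctures. The complementary balls and the strands form a connected set, since the unknot meets every ball. So $E$ is irreducible with connected boundary, and the previous subsections apply whenever $F\ne\emptyset$. An essential annulus in $E$ is \emph{crossing} if it joins $G_0$ to $G_h$.

\begin{lemma}\label{lem:product}
Let $N$ be reduced of height $h\ge2$. Suppose $Y\times[0,1]$ is embedded in $N\setminus\ell$ and meets $\partial N$ exactly in $Y\times0\subset G_0$ and $Y\times1\subset G_h$, where $Y$ is connected and its boundary curves are nontrivial in $G_0$. Then $Y$ has at most three boundary curves.
\end{lemma}

\begin{proof}
Let $N'$ be the component of $N$ containing the product. The spheres containing $Y\times0$ and $Y\times1$ cobound a region $S\cong S^2\times[0,1]$ of $S^3$, and $N'\subset S$. For each boundary curve $\gamma$ of $Y$, the annulus $\gamma\times[0,1]$ cuts a ball $U_\gamma$ from $S$, and these balls are disjoint. If there are at least four, then two of them, $U_\gamma$ and $U_{\gamma'}$, contain no through strand of $N'$.

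Form $Z$ from $S$ by deleting the points of these two balls that are not in $N'\setminus\ell$. The two annuli divide $Z$ into a thickened annulus and two subsets of $N'\setminus\ell$. Each annulus is $\pi_1$-injective on both sides, and hence in $Z$.

The spheres of $G_1\cap N'$ are punctured only by through strands, so they lie in $Z$. They separate $G_0$ from $G_h$ in $N'$, so in general position one of them meets $\gamma\times[0,1]$ in a core circle. That circle is null-homotopic in $Z$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:cross}
Let $N$ be reduced of height $2q$, let $P\subset E$ be essential, and let $a$ be a crossing annulus. Each end of $a$ has geometric intersection number at most $6|\chi(P)|/q$ with $\partial P$.
\end{lemma}

\begin{proof}
Isotope $a$ to meet the interior surfaces $G_j$ only in core circles, and put $\partial P$ and $\partial a$ in minimal position. By Lemma~\ref{lem:arcs}, both intersection numbers equal the number $m$ of arcs in $P\cap a$. Assume $m>0$. Circles of $P\cap a$ are then trivial, and we remove them. After an isotopy of $P$ near $a$, each arc crosses each core circle once.

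There is no unpunctured bigon between $P\cap G_j$ and $a\cap G_j$. Its corners would lift to two points on the same lifted core circle, and on the one arc shared by a lift of $P$ and a lift of $a$. It follows that trivial circles of $P\cap G_j$ miss $a$, and we remove them by an isotopy away from $a$.

Now the surfaces $G_2,G_4,\dots$ cut no disk from $P$. So for one of the $q$ double layers $N'$, the surface $P'=P\cap N'$ has $|\chi(P')|\le|\chi(P)|/q$. Some component $a'$ of $a\cap N'$ joins the two ends of $N'$. The $m$ arcs of $P'\cap a'$ join different boundary curves of $P'$, so they are essential.

If $m>6|\chi(P')|$, one of these arcs has rectangles on both sides, by Lemma~\ref{lem:arcs}(2). The union of $a'$ with the two rectangles is a product $\Theta\times[0,1]$, where $\Theta$ is a circle in a sphere with one chord on each side. The four faces of $\Theta$ are bigons, so all are punctured. A regular neighborhood of $\Theta\times[0,1]$ now contradicts Lemma~\ref{lem:product} for $N'$.
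\end{proof}

\subsection{Compressing the closures}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Put $q=12w$. Starting from $N=W$, we will modify the stack and its closures, passing to subsequences as needed. The stack will remain thin of height $4q$, with the same punctures, and no $A_iNB_j$ will change up to homeomorphism. Write $G=G_{2q}$ and $H=G_{4q}$.

We show below that if some sphere of $G$ has at least four punctures, then we can increase the number of spheres in $\bigcup G_j$. Every sphere is punctured, so this process stops, with all spheres of $G$ twice punctured. At that point cut $A_iNB_j$ along $G$. Each part is also a part of $A_iNB_i$ or $A_jNB_j$, so capping it with trivial tangles gives a summand of an unknot. The ambient manifold is $S^3$, so the parts are joined in the pattern of a tree. Thus $A_iNB_j$ is a connected sum of unknots, as required.

If some layer contains a compressing disk for its boundary, transfer a neighborhood of the disk to the adjacent layer, or to all the $A_i$, or to all the $B_i$. This splits a sphere into two punctured spheres. We may therefore assume that $N$ is reduced.

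\emph{Finding a planar surface.} The group of the unknot is abelian, so $G$ has a compressing disk $\Delta_i$ in $A_iNB_i$. By symmetry we may assume that every $\Delta_i$ lies in $N^+B_i$, where $N^+$ consists of the last $2q$ layers. Call a curve in $(G\cup H)\setminus\ell$ \emph{null} if it is trivial, or lies in $H$ and is null-homotopic in the complement of the strands of $B_i$.

Among the curves of $\Delta_i\cap(G\cup H)$ which are not null, take one that is innermost in $\Delta_i$. The region of $\Delta_i$ just inside it has all its other boundary curves null, so it cannot lie in $B_i$. Thus $N^+\setminus\ell$ contains a connected planar surface with exactly one boundary curve that is not null. Let $P_i$ be such a surface with the fewest boundary curves.

No boundary curve of $P_i$ is trivial, since an innermost one could be capped off. Also $P_i$ is not a disk, since $N$ is reduced. All its boundary curves are null-homotopic in the knot complement, so none is peripheral. A compression of $P_i$ would give a surface of the same kind with fewer boundary curves. So would a boundary compression. To see this, note that the three curves involved in the band move cobound a pair of pants, so if two are null then so is the third. If two curves merge, there is still exactly one curve that is not null. If one curve splits, then $P_i$ splits into two surfaces, each with fewer boundary curves, and at least one of them has exactly one curve that is not null.

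Thus $P_i$ is essential in the exterior $E$ of a component of $N^+$, which we may take to be independent of $i$. It has $k_i\ge1$ null boundary curves, all in $H$, and $|\chi(P_i)|=k_i-1$.

\emph{Finding a short curve.} Let $\phi_i$ be given by Proposition~\ref{prop:short}. The nonperipheral ends in $H$ of the crossing annuli of $\cA$ fall into fewer than $w$ isotopy classes. By Lemma~\ref{lem:cross}, at most
\[
w\cdot\frac{6(k_i-1)}{q}<\frac{k_i}2
\]
of the null curves meet one of them essentially. Among the others there is a curve $\eta_i$ such that $\phi_i(\eta_i)$ is isotopic to a curve of length at most $2C(k_i+1)/k_i\le4C$.

Every factor of $\phi_i$ whose support meets $G$ fixes the isotopy class of $\eta_i$. This is clear if the support misses $H$, or if the factor is a twist about a crossing annulus. Otherwise the support is a product $Y\times[0,1]$ joining $G$ to $H$. By Lemma~\ref{lem:product}, applied to a slightly smaller product, $Y$ is an annulus or a pair of pants. Since $\eta_i$ can be isotoped off $\partial Y\times1$, it can be isotoped off $Y\times1$.

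Let $\psi_i$ be the product of the remaining factors. It is the identity on $G$ and on $\partial E\setminus F$, so it extends by the identity to $(N,\ell)$. The curves $\psi_i(\eta_i)$ lie in finitely many isotopy classes, so we may assume that all are isotopic to one curve $\eta$. Reglue each $B_j$ by $\psi_j$. This changes no $A_iNB_j$, because $\psi_j$ is the identity on $G_0$. By Dehn's lemma, $\eta$ now bounds a disk missing the strands in every $B_j$. Transfer a neighborhood of this disk from each $B_j$ to the last layer. The resulting stack does not depend on $j$, and it has one more sphere.
\end{proof}

\section{Applications to polygons in tubes}

\subsection{Admissible strips}

The following condition is a local substitute for being unknotted.

\begin{definition}
A set of strands of a strip is \emph{unknottable} if, once the other strands are erased, it can be closed to the unknot by a trivial tangle at each end. A strip is \emph{admissible} if its strands can be partitioned into unknottable sets.
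\end{definition}

\begin{lemma}\label{lem:tiles}
If a polygon of genus $g$ is cut along any set of sections which it meets, then all but at most $4g$ of the strips between consecutive cuts are admissible. Every subword of an admissible strip is admissible.
\end{lemma}

\begin{proof}
Extend the sections to disjoint parallel spheres, and take a Seifert surface of genus $g$ transverse to them. Cut the surface along the arcs of intersection, ignoring the circles, and call the resulting surfaces \emph{tiles}. Along each arc a tile lies on one side of the sphere. So each boundary curve of a tile consists of strands from a single region between the spheres, joined by disjoint arcs in the boundary of that region. If the tile is a disk, this curve is unknotted. Pushing the arcs out of the region then shows that its strands form an unknottable set. It does not matter that the interior of the tile may leave the region.

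The first Betti numbers of the tiles sum to at most $2g$, and a tile with first Betti number $\beta\ge1$ has at most $2\beta$ boundary curves. This gives the first statement. For the second, apply the same construction to a spanning disk for the closure of each unknottable set.
\end{proof}

\subsection{Closing a strip inside the tube}

\begin{lemma}\label{lem:braid}
If $s\le w-2$, every braid from one set of $s$ sites to another is realized by a word. Consequently, at a section with at most $w-2$ points, every trivial tangle can be attached inside the tube.
\end{lemma}

\begin{proof}
Regard the strands as tokens on the sites. One slice can move a token to an adjacent empty site. Order the sites $v_1,\dots,v_w$ along a path which snakes through the rows, each row having $d_1+1\ge3$ sites. Sliding along this path connects all placements of the tokens and identifies their braid groups. It remains to realize the half twist of tokens $i$ and $i+1$. This can be done inside a unit square if they occupy an edge of the path on that square and the other two corners are empty.

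If $v_iv_{i+1}$ is an edge of a row other than the last, put the two tokens there and use the square toward the next row. Its empty corners come later on the path, which leaves $w-i-3\ge s-i-1$ sites for the later tokens. Otherwise $v_{i+2}v_{i+3}$ is an edge of a row other than the first. Put the tokens there and use the square toward the previous row. This leaves $i-1$ earlier sites and $w-i-3$ later ones, which is again enough. Finally, a trivial tangle is a braid followed by the caps $v_1v_2,v_3v_4,\dots$.
\end{proof}

Call a strip a \emph{cutting word} if it divides along sections into a thin stack of height $48w$ and has at most $w-2$ points at each end.

\begin{lemma}\label{lem:cut}
Let $W$ be a cutting word and $Q$ a block. There is a finite set $\mathcal C$ of words with this property. Whenever $WvW$ is admissible and has two through strands, there are $c,c'\in\mathcal C$ such that $cvc'$ is an unknotted block and $Qcvc'Q$ is a word.
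\end{lemma}

\begin{proof}
All other strands of $WvW$ lie in its first or last layer. Each through strand meets a section between these layers an odd number of times, so the two belong to the same unknottable set. Erasing the strands outside that set gives an unknot $A\,W^-vW^+B$. Here $A$ and $B$ are trivial, and the $W^\pm$ are thin stacks obtained from $W$ by erasing strands, so they have finitely many possibilities.

Apply Corollary~\ref{cor:finite} to $W^+$, and then, with the ends exchanged, to $W^-$. This lets us take $A$ and $B$ from a finite set. By Lemma~\ref{lem:braid} we obtain an unknotted polygon consisting of $v$ and two words from a finite set. Replace one edge in its first slice, and one in its last, by a pair of outward half-edges. This gives an unknotted block. Add a two-strand braid at each end to match the ends of $Q$.
\end{proof}

\subsection{Infinite strips}

Let $X$ be the set of two-sided infinite words all of whose finite subwords are admissible strips. It is a subshift over a finite alphabet. For a shift-invariant probability measure $\pi$ on $X$, let $h(\pi)$ be its entropy and $\tau(\pi)$ the mean length of a slice, and put
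\[
\Phi(\pi)=h(\pi)-\tau(\pi)\log\mu .
\]
We use standard facts of ergodic theory, for which see~\cite{Wal}.

Let $\pi$ be ergodic. A word $x\in X$ consists of at most $w$ doubly infinite paths which run to the right, and possibly others with both ends on the left. A path with both ends on the same side has an extreme slice. There are finitely many such paths, and a stationary random set of integers is almost surely not finite and nonempty. So almost surely every path runs from $-\infty$ to $+\infty$. The number $k$ of paths is almost surely constant, and it is positive and even.

\begin{lemma}\label{lem:pair}
Almost surely the $k$ paths can be matched in pairs so that each pair, taken alone, belongs to $X$.
\end{lemma}

\begin{proof}
Call an interval of slices \emph{bad} if no matching makes every pair admissible on it. There are finitely many matchings, and admissibility passes to subwords. So it suffices to show that almost surely no interval is bad.

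Suppose otherwise, and put $r=2^{\binom k2}+1$. By ergodicity, a typical $x$ has disjoint bad intervals $I_1,\dots,I_r$ so far apart that each path leaves $I_j$ for the last time before it first enters $I_{j+1}$. Let $\alpha_1,\dots,\alpha_k$ be the subpaths from the first entry into $I_1$ to the last exit from $I_r$. Take a subword of $x$ containing all of them. Close each of its unknottable sets, choose a spanning disk for each, and cut the disks into tiles at the ends of the $I_j$, as in Lemma~\ref{lem:tiles}.

Define a graph $\Lambda_j$ on $\{1,\dots,k\}$ by joining $a$ to $b\ne a$ when some tile has strands of both $\alpha_a$ and $\alpha_b$ in $I_j$. No vertex is isolated. Indeed, a union of unknottable sets meets each section an even number of times, whereas one path meets it an odd number of times.

Two of these graphs agree, say $\Lambda_j=\Lambda_{j'}$ with $j<j'$. Suppose that $a$ has two neighbors $b$ and $c$. Then $\alpha_a,\alpha_b,\alpha_c$ are disjoint arcs in the boundary of one disk. Divide $\alpha_a$ into an early part, containing its visits to $I_j$, and a late part, containing its visits to $I_{j'}$. Tiles of $I_j$ join the early part to both $\alpha_b$ and $\alpha_c$, and tiles of $I_{j'}$ join the late part to both. Whatever the cyclic order of the arcs, a tile of $I_j$ must then cross a tile of $I_{j'}$, which is impossible. So $\Lambda_j$ is a perfect matching. On $I_j$ each of its pairs is a union of unknottable sets, so $I_j$ is not bad.
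\end{proof}

\begin{proposition}\label{prop:entropy}
If an ergodic measure $\pi$ on $X$ gives probability zero to some unknotted block $Q$, then $\Phi(\pi)<0$.
\end{proposition}

\begin{proof}
\emph{Two paths.} Suppose $k=2$. Each path meets a given section only finitely often. So the layer between that section and any sufficiently distant one has exactly two through strands. Moreover, sections with at most $w-2$ points occur. Either every section has two points, or some strand enters and leaves a slice on the same side. In the latter case it occupies two sites which carry no half-edge on the other side. By ergodicity such sections recur, so some cutting word $W$ has positive probability.

Write $h=h(\pi)$ and $\tau=\tau(\pi)$. The ergodic and Shannon--McMillan--Breiman theorems give $\beta>0$ and infinitely many $m$ for which there are at least $e^{hm-o(m)}$ words $u$ of span $m$ with these properties:
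\begin{itemize}
\item $u$ has positive probability, so it is admissible, has two through strands, and avoids $Q$;
\item $|u|\le\tau m+o(m)$;
\item $u$ begins and ends with $W$, and has at least $\beta m$ further disjoint copies of $W$ in between.
\end{itemize}
Fix $0<\varepsilon<\beta$ and choose $r=\lfloor\varepsilon m\rfloor$ of the further copies, so that $u=Wv_0Wv_1\cdots Wv_rW$. Use Lemma~\ref{lem:cut} to form
\[
Q\,(c_0v_0c_0')\,Q\,(c_1v_1c_1')\,Q\cdots Q\,(c_rv_rc_r')\,Q ,
\]
and cap both ends. The result is an unknotted polygon of length at most $|u|+O(r)$. Here and below the implied constants do not depend on $\varepsilon$.

No copy of $Q$ in this polygon lies inside a $v_j$, so there are $O(r)$ copies. We can recover $u$ and the chosen copies of $W$ by specifying which copies of $Q$ were inserted and which words of $\mathcal C$ were used. So each polygon arises in at most $e^{O(r)}$ ways. There are at least $(\beta/\varepsilon)^r$ choices for each $u$, and therefore
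\[
e^{hm-o(m)}(\beta/\varepsilon)^r\le e^{O(r)+o(m)}\mu^{\tau m}.
\]
Hence $\Phi(\pi)\le O(\varepsilon)-\varepsilon\log(\beta/\varepsilon)$, which is negative for small $\varepsilon$.

\emph{More paths.} Suppose $k\ge4$. Consider the subshift of $X^{k/2}$ consisting of tuples of vertex-disjoint words. Taking the union of a tuple is a continuous map commuting with the shift, and its image has full $\pi$-measure by Lemma~\ref{lem:pair}. So $\pi$ lifts to an ergodic measure on tuples. Its marginals $\pi_1,\dots,\pi_{k/2}$ are ergodic. Each has at least two paths, and hence exactly two. Entropy is subadditive and length is additive, so $\Phi(\pi)\le\sum_i\Phi(\pi_i)$.

There is an unknotted block $Q'$ of span one which occupies every site: split the snaking path of Lemma~\ref{lem:braid} in two, and run one strand along each part. No $\pi_i$ gives positive probability to $Q'$, because the other pairs pass through every slice. By the first case, every $\Phi(\pi_i)$ is negative.
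\end{proof}

\subsection{The Pattern Theorem for polygons of small genus}

\begin{proof}[Proof of Theorem~\ref{thm:pattern}]
Give a word $u$ the weight $z^{|u|}$. Let $Z_m(z)$ be the total weight of the admissible strips of span $m$ which avoid $Q$, and let $X_Q\subset X$ be the subshift avoiding $Q$. By the variational principle, the pressure of $X_Q$ at $z=1/\mu$ is the supremum of $\Phi$ over its invariant measures. For a nonempty subshift this supremum is attained at an ergodic measure, so it is negative by Proposition~\ref{prop:entropy}.

Thus for some $m_0$, the words of span $m_0$ occurring in $X_Q$ have total weight less than $1$ at $z=1/\mu$. By compactness there is $m_1$ such that, in any admissible strip avoiding $Q$, every subword of span $m_0$ at least $m_1$ slices from the ends occurs in $X_Q$. Hence $Z_m(1/\mu)\to0$. We can therefore fix $m$ and $z>1/\mu$ with $Z_m(z)\le1$.

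Cut a polygon counted in the theorem into its first slice, at most $n$ strips of span $m$, and a final word of span between $1$ and $m$. By Lemma~\ref{lem:tiles}, at most $5\delta n$ of the strips are inadmissible or contain $Q$. Let $D\ge1$ bound the total weight of all words of span at most $m$. The number of these polygons is at most
\[
z^{-n}\,(n+1)\,D^2\sum_{j\le5\delta n}\binom njD^j .
\]
For small $\delta$ this is $O(\nu^n)$ with $\nu<\mu$.
\end{proof}

\section{Counting polygons of fixed knot type}

The Pattern Theorem shows that irreducible pieces have a smaller growth rate than unknots. Such a gap yields sharp asymptotics by renewal theory, as it does for self-avoiding walks in~\cite{CC}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A knot occurs in $\Tube$ exactly when its trunk is less than $w$~\cite{Ish}, and the trunk of a connected sum is the largest trunk of a summand~\cite{DZ}. So every prime summand of $K$ occurs in $\Tube$.

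Capping an irreducible piece of type $J$ adds a bounded number of edges and gives a polygon of type $J$ with at most two $2$-sections. This polygon contains at most one copy of any given block. By Theorem~\ref{thm:pattern}, there is $\nu<\mu$ such that for each $J$ there are only $O(\nu^n)$ irreducible pieces of type $J$ and length $n$.

The \emph{state} of a $2$-section of an oriented polygon is the ordered pair of sites at which the polygon crosses to the right and to the left. Count oriented irreducible pieces of type $J$ by length and by the states at their ends. Blocks give a matrix $T_J(z)$, first pieces a row vector $l_J(z)$, last pieces a column vector $r_J(z)$, and polygons without $2$-sections a scalar $s_J(z)$. All are holomorphic for $|z|<1/\nu$. We use the subscript $0$ for the unknot and put $R=(I-T_0)^{-1}$. Then
\begin{equation}\label{eq:gf}
\sum_np_n(K)z^n=s_K+\sum l_{J_0}\,R\,T_{J_1}R\cdots T_{J_k}R\;r_{J_{k+1}},
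\end{equation}
where the sum is over $k\ge0$ and all decompositions $K=J_0\#\cdots\#J_{k+1}$ with $J_1,\dots,J_k$ nontrivial. By unique factorization the sum is finite, and $k\le f_K$.

For $z>0$ the vectors $l_0$ and $r_0$ are positive, and $T_0$ is an irreducible nonnegative matrix by Lemma~\ref{lem:braid}. Its Perron eigenvalue $\rho(z)$ is analytic with positive derivative. Put $z_0=1/\mu<1/\nu$. For $K=0_1$ the series \eqref{eq:gf} has radius of convergence $z_0$, which forces $\rho(z_0)=1$. Let $\zeta$ and $\xi$ be positive left and right eigenvectors of $T_0(z_0)$ with $\zeta\xi=1$, and put $\kappa=z_0\rho'(z_0)$. Near $z_0$,
\[
R(z)=\frac{\xi\zeta}{\kappa(1-\mu z)}+\text{a holomorphic matrix}.
\]

The only other possible pole of $R$ with $|z|\le z_0$ is $-z_0$. Indeed, suppose $T_0(z)y=y\ne0$ with $|z|=z_0$. Then $|y|\le T_0(z_0)|y|$ entrywise, and pairing with $\zeta$ forces equality. So $y$ has no zero entry, and in each row every term has the argument of the corresponding entry of $y$. The slice with two straight strands contributes the term $z^2$ to each diagonal entry, so $z^2>0$.

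A term of \eqref{eq:gf} has a pole of order at most $k+1$ at $z_0$. The terms with $k=f_K$ are those in which $J_0$ and $J_{k+1}$ are trivial and $J_1,\dots,J_k$ is one of the $f_K!/\prod m_J!$ orderings of the prime summands. Define
\[
\lambda_J=\frac{\zeta\,T_J(z_0)\,\xi}{\kappa},\qquad
c_0=\frac{2\,(l_0(z_0)\xi)(\zeta r_0(z_0))}{\kappa}.
\]
If a prime $J$ occurs in $\Tube$, opening a polygon at both ends gives a block of type $J$, and one of its irreducible blocks has type $J$. So $\lambda_J>0$. The leading singular part of \eqref{eq:gf} at $z_0$ is
\[
\frac{c_0}2\cdot\frac{f_K!}{(1-\mu z)^{f_K+1}}\prod_J\frac{\lambda_J^{m_J}}{m_J!}.
\]
The series is an even function, so $-z_0$ contributes equally for even $n$. Extracting coefficients gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The coefficients of $R$ are nonnegative, so its pole at $-z_0$ is at most simple, and its coefficients are $O(\mu^n)$. Every other factor in \eqref{eq:gf} has coefficients $O(\nu^n)$. For $K\neq0_1$, the term $s_K$ and the terms with $k<f_K$ therefore contribute $O(n^{f_K-1}\mu^n)$ polygons. This proves the first statement.

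Every knotted piece is counted by a factor other than $R$. Restricting one such factor to lengths greater than $t$ leaves $O((\nu/\mu)^t\,n^{f_K}\mu^n)$ polygons, uniformly in $n$ and $t$. The second statement follows with $\theta=\nu/\mu$.
\end{proof}

\section{Conclusion}

We have proved that in every lattice tube a long polygon of fixed knot type looks like an unknot with its prime summands tied in at separate places. The proof uses no classification of the knots that fit in the tube and no numerical input. We have not treated links.

The conjecture in $\Z^3$ remains open. The growth rate of unknots in a tube tends to the unconfined rate as the tube widens (see~\cite{BIAEVSS}). By Theorem~\ref{thm:main}, the growth rate of every knot type in the tube has the same limit. Equality of the unconfined growth rates is therefore equivalent to the statement that each of them can be approximated in tubes. Our gap between $\nu$ and $\mu$ comes from compactness, and we have no control over it as the tube widens.

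The conjecture is also open for the diagram model of~\cite{Chap}, where the question of equal growth rates is raised in~\cite{Slip}. Theorem~\ref{thm:finite} is purely topological and applies there too. However, we also separated pairs of paths from each other. In a lattice this preserves length, whereas in a diagram it discards crossings. A substitute for that step would be needed even for diagrams of bounded width.

\end{document}
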